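\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\mathbb P}
\newcommand{\A}{\mathbb A}

\numberwithin{equation}{section}
\newtheorem*{theo*}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Explicit uniruled models of sums of lens spaces]
{Every connected sum of lens spaces has an explicit uniruled model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Huisman and Mangolte proved that a connected sum~$M$ of lens spaces
and copies of $S^1\times S^2$ is a real component of a uniruled
threefold. We give a short proof, free of any approximation argument.
We write down equations for a real algebraic set with a free action
of a finite abelian group, and recognize the quotient as~$M$ by
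counting the critical points of a rational function of one variable.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By the work of Nash~\cite{Nash52}, every closed connected manifold
occurs as a \emph{real component} of a smooth projective real
variety~$X$, that is, as a connected component of~$X(\R)$. This fails
if $X$ is required to be \emph{uniruled}, meaning that there is a
dominant rational map $Z\times\pp^1\dashrightarrow X$ over~$\R$ with
$\dim Z=\dim X-1$. For surfaces, the restriction goes back to
Comessatti~\cite{Co14}: an orientable real component then has genus
$0$ or~$1$. For threefolds, it was found by Koll\'ar.

\begin{theo*}[Koll\'ar~{\cite[Th.~6.6]{Ko01}}]
Consider the real components of smooth projective uniruled threefolds
with orientable real locus. Up to connected summands $\pp^3(\R)$ and
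$S^1\times S^2$, and with finitely many exceptions, each of them is
Seifert fibered, or a connected sum of lens spaces, or covered with
degree at most~$2$ by a torus bundle over the circle.
\end{theo*}

Koll\'ar conjectured that all orientable Seifert fibered manifolds
and all connected sums of lens spaces are real components of uniruled
threefolds~\cite[Conj.~6.7]{Ko01}. Huisman and Mangolte settled the
first case in~\cite{HM05a} and the second in~\cite{HM05b};
see~\cite{Ma14} for a survey. The purpose of this paper is to give a
simpler proof of their second result.

\begin{thm}[Huisman, Mangolte~{\cite{HM05b}}]\label{thmain}
Let $M$ be a connected sum of finitely many lens spaces and finitely
many copies of $S^1\times S^2$. Then $M$ is diffeomorphic to a real
component of a smooth, projective, geometrically irreducible and
uniruled real algebraic threefold.
\end{thm}

The only earlier proof that we know of is the original one. It equips
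$M$ with a singular circle fibration, called a Werther fibration,
removes the multiple fibers on a Galois covering supplied by
Selberg's Lemma, and embeds this covering in an equivariant plane
bundle. The bundle is made algebraic by means of the theory of Klein
surfaces and line bundles developed in~\cite{HM05a}. Finally, a norm
and a defining function are approximated by algebraic ones.

Here, all these steps are replaced by the equations
$$
z_j^{p_j}=t-j\quad(1\leq j\leq n),\qquad
|w|^2+\left|\frac{(t-1)\cdots(t-n)}{(t+1)\cdots(t+m)}\right|^2=c
$$
in the complex unknowns $t,z_1,\dots,z_n,w$. Divide their solution
set by a suitable group of diagonal matrices. For small $c>0$, the
result is the disjoint union of $n$ prescribed lens spaces. As $c$
grows, only handles of index~$1$ are attached, so that one ends up
with a connected sum. Rotating~$w$ provides the rational curves. The
tools needed are elementary Morse theory and, as in~\cite{HM05b},
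quotients by finite groups and resolution of singularities.

Several ideas are borrowed. The plan of dividing a conic bundle by a
finite group that acts freely on the real points, and then resolving
singularities, is that of~\cite{HM05a,HM05b}. Cyclic quotients as
local models of multiple fibers appear in~\cite[\S1]{Ko99}. The
relation between connected sums of lens spaces and circle actions
with fixed points is due to Raymond~\cite{Ra68}; see
also~\cite[\S3]{Ko99}. The curve $z_j^{p_j}=t-j$ is a classical Kummer
covering, and similar equations describe abelian coverings of Seifert
manifolds in~\cite{Ne83}. No theorem of these papers is used below.
Our contribution is the choice of the global equations, and the Morse
function that identifies the quotient.

Section~\ref{secs} recalls how connected sums arise as level sets.
In Section~\ref{semf} we construct a function having $M$ as a level
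set, and in Section~\ref{seam} we deduce Theorem~\ref{thmain}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Connected sums as level sets}\label{secs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $\mu_p$ for the group of complex $p$-th roots of unity. For
coprime integers $p\geq1$ and~$q$, the oriented \emph{lens
space}~$L_{p,q}$ is the quotient of the boundary of the unit ball
of~$\C^2$ by the action
\begin{equation}\label{eqlens}
\xi\cdot(z,w)=(\xi z,\xi^qw),\qquad \xi\in\mu_p.
\end{equation}
We allow $L_{1,1}=S^3$. Conjugating~$w$ identifies $L_{p,-q}$ with
$L_{p,q}$ endowed with the opposite orientation. Hence any
manifold~$M$ as in Theorem~\ref{thmain} can be written as an
\emph{oriented} connected sum
\begin{equation}\label{eqM}
M=L_{p_1,q_1}\#\cdots\#L_{p_n,q_n}\#\,m(S^1\times S^2),
\qquad n>m\geq0,
\end{equation}
where the inequality $n>m$ is arranged by adding summands~$L_{1,1}$.

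A regular level $\{F=a\}$ of a function on an oriented manifold will
always be oriented as the boundary of~$\{F\leq a\}$.

\begin{lem}\label{lemorse}
Let $V$ be an oriented $4$-manifold, let $F\colon V\to(0,\infty)$ be
smooth and proper, and let $0<a<c$ be regular values. Suppose that
\begin{enumerate}
\item $F^{-1}([a,c])$ contains exactly $n-1+m$ critical points, all
nondegenerate of index~$1$,
\item $F^{-1}(a)$ has $n$ connected components $L_1,\dots,L_n$, and
\item $F^{-1}(c)$ is connected.
\end{enumerate}
Then $F^{-1}(c)$ is diffeomorphic to
$L_1\#\cdots\#L_n\#\,m(S^1\times S^2)$.
\end{lem}

\begin{proof}
By Morse theory~\cite[\S3]{Mi65}, one passes from $F^{-1}(a)$
to~$F^{-1}(c)$ by one surgery for each critical point. For index~$1$,
the surgery removes two disjoint $3$-balls and glues in
$S^2\times[0,1]$. The gluing respects orientations because $V$ is
oriented. If the balls lie in different components, these are
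replaced by their oriented connected sum. If they lie in the same
component, that component acquires a summand $S^1\times S^2$. Since
the number of components drops from $n$ to~$1$, the first case occurs
$n-1$ times, and so the second occurs $m$ times.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An explicit Morse function}\label{semf}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $M$ as in~\eqref{eqM}. Put
$$
P(t)=\prod_{j=1}^n(t-j),\qquad Q(t)=\prod_{k=1}^m(t+k),\qquad R=P/Q,
$$
and
$$
W=\{(t,z_1,\dots,z_n,w)\in\C^{n+2}\mid
Q(t)\neq0\text{ and }z_j^{p_j}=t-j\text{ for all }j\}.
$$
At any point of~$W$, at most one of the~$z_j$ vanishes. Therefore the
$n$ equations have independent differentials, and $W$ is a smooth
complex surface. Local coordinates are $(t,w)$ where no~$z_j$
vanishes, and $(z_j,w)$ where $z_j=0$. Define
$$
\tilde F\colon W\longrightarrow[0,\infty),\qquad
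\tilde F=|w|^2+|R(t)|^2.
$$
This function is proper, since $R$ has poles at the roots of~$Q$ and,
as $n>m$, at infinity.

The group $G=\mu_{p_1}\times\dots\times\mu_{p_n}$ acts
holomorphically on~$W$, preserving~$\tilde F$, by
$$
(\xi_1,\dots,\xi_n)\cdot(t,z_1,\dots,z_n,w)
=(t,\xi_1z_1,\dots,\xi_nz_n,\xi_1^{q_1}\cdots\xi_n^{q_n}w).
$$
For fixed~$t$, it permutes the solutions $(z_1,\dots,z_n)$
transitively. The action is free on~$\{\tilde F>0\}$. This is clear
at a point where no~$z_j$ vanishes. If $z_j=0$, then $R(t)=0$, and so
$w\neq0$. An element fixing such a point has $\xi_k=1$ for $k\neq j$
and $\xi_j^{q_j}=1$, whence $\xi_j=1$ because $\gcd(p_j,q_j)=1$.

Consequently $V=\{\tilde F>0\}/G$ is a complex surface, in particular
an oriented $4$-manifold, and $\tilde F$ induces a smooth proper
function $F\colon V\to(0,\infty)$. We check the three conditions of
Lemma~\ref{lemorse} in turn.

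\begin{lem}\label{lecrit}
The function $F$ has exactly $n-1+m$ critical points. They are
nondegenerate of index~$1$.
\end{lem}

\begin{proof}
At a critical point one has $w=0$, hence $R(t)\neq0$, and $(t,w)$ are
local coordinates. The remaining condition is $R'(t)=0$. The points
of~$W$ with $w=0$ and given~$t$ form a single orbit. Thus the critical
points of~$F$ correspond bijectively to the roots of $P'Q-PQ'$, a
polynomial of degree at most $n-1+m$ that has no root in common
with~$PQ$.

On the real line, $|R|$ has a local maximum between any two
consecutive zeros $1,\dots,n$, and a local minimum between any two
consecutive poles $-\infty,-m,\dots,-1$. This gives $(n-1)+m$
distinct roots. So there are no others, and all are simple. At such a
root~$t_0$, the number $\lambda=\overline{R(t_0)}R''(t_0)$ is
therefore nonzero, and
$$
F=|R(t_0)|^2+|w|^2+\operatorname{Re}\bigl(\lambda(t-t_0)^2\bigr)
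+O(|t-t_0|^3).
$$
The quadratic part has three positive squares and one negative
square.
\end{proof}

\begin{lem}\label{lesmall}
For small $a>0$, the oriented manifold $F^{-1}(a)$ is the disjoint
union of $L_{p_1,q_1},\dots,L_{p_n,q_n}$.
\end{lem}

\begin{proof}
The zero set of~$\tilde F$ consists of the $n$ orbits
$\{t=j,\ w=0\}$. A point of the $j$-th orbit has
stabilizer~$\mu_{p_j}$. Near $t=j$, write $R(t)=(t-j)u(t)^{p_j}$ with
$u$ holomorphic and nonvanishing, and put $z=u(t)z_j$. Then $(z,w)$
are holomorphic coordinates centered at that point. In these
coordinates, $\mu_{p_j}$ acts by~\eqref{eqlens} with $q=q_j$, and
$$
\tilde F=|z|^{2p_j}+|w|^2.
$$
Since $\tilde F$ is proper, its small levels lie in any given
neighborhood of its zero set. Hence, for small~$a$, the
level~$F^{-1}(a)$ is the disjoint union of the $n$ quotients
$\{|z|^{2p_j}+|w|^2=a\}/\mu_{p_j}$. Radial projection from
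$\{|z|^{2p_j}+|w|^2=a\}$ onto the unit sphere is an equivariant
orientation-preserving diffeomorphism, so the $j$-th quotient
is~$L_{p_j,q_j}$.
\end{proof}

\begin{lem}\label{lelarge}
For large $c$, the level $F^{-1}(c)$ is connected.
\end{lem}

\begin{proof}
The coordinate~$t$ maps the compact space~$F^{-1}(c)$ onto
$S=\{|R|^2\leq c\}$. The fiber over~$t$ is connected, being a
continuous image of the circle, or point, $|w|^2=c-|R(t)|^2$. For
large~$c$, the set~$S$ is connected as well: it is the Riemann sphere
minus small disjoint discs around the poles of~$R$. Hence $F^{-1}(c)$
is connected.
\end{proof}

\begin{thm}\label{thlevel}
Every sufficiently large $c$ is a regular value of~$\tilde F$, the
group~$G$ acts freely on the compact $3$-manifold
$\tilde M=\tilde F^{-1}(c)$, and $\tilde M/G$ is diffeomorphic
to~$M$.
\end{thm}

\begin{proof}
We have seen that the action is free. By Lemma~\ref{lecrit}, all
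small and all large positive numbers are regular values. By Lemmas
\ref{lecrit}, \ref{lesmall} and~\ref{lelarge}, we may apply
Lemma~\ref{lemorse} to $F^{-1}(c)=\tilde M/G$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The uniruled model}\label{seam}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use two standard facts. First, if a finite group~$G$ acts on an
affine real variety~$Y$, possibly reducible, then
$Y/G=\operatorname{Spec}\R[Y]^G$ is an affine real variety whose
complex points are the orbits in~$Y(\C)$, and $Y\to Y/G$ is \'etale at
every point with trivial stabilizer~\cite[Exp.~V]{SGA1}. Second, a
smooth quasiprojective real variety is a dense open subset of a
smooth projective one~\cite{Hi64}.

\begin{proof}[Proof of Theorem~\ref{thmain}]
Take $c$ and $\tilde M$ as in Theorem~\ref{thlevel}, and identify
$\C^{n+2}$ with~$\R^{2n+4}$. Since $P$ and $Q$ have no common root,
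$\tilde M$ is the solution set of
$$
z_j^{p_j}=t-j\quad(1\leq j\leq n),\qquad
|P(t)|^2+(|w|^2-c)\,|Q(t)|^2=0.
$$
These amount to $2n+1$ real polynomial equations. Their differentials
are independent along~$\tilde M$, because $c$ is a regular value.
Hence the Zariski closure~$Y$ of $\tilde M$ in~$\A^{2n+4}_\R$ has real
locus~$\tilde M$, and is smooth of dimension~$3$ at each real point.
The group~$G$ acts linearly on~$\R^{2n+4}$ and preserves~$\tilde M$,
so it acts on~$Y$.

Let $U$ be the smooth locus of~$Y/G$, and let $X$ be a smooth
projective variety containing $U$ as a dense open subset. As $G$ acts
freely on~$\tilde M$, the quotient map is \'etale along~$\tilde M$,
and it induces an injective local diffeomorphism
$$
M\cong\tilde M/G\longrightarrow U(\R)\subseteq X(\R).
$$
The image is open, compact and connected. It is therefore a real
component of~$X$ diffeomorphic to~$M$. By construction it is also
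Zariski dense in~$X$. Since it is connected, and the irreducible
components of the smooth variety~$X_\C$ are disjoint, $X$ is
geometrically irreducible.

It remains to see that $X$ is uniruled. The real algebraic set
$\Sigma=\tilde M\cap\{w\in\R\}$ has finite fibers over the $t$-plane,
so its Zariski closure~$Z$ has dimension at most~$2$. The conic
$C=\{x^2+y^2=1\}$ acts on~$Y$ by the rotations $w\mapsto(x+iy)w$,
since $C(\R)$ preserves~$\tilde M$. Every point of~$\tilde M$ is
obtained by rotating a point of~$\Sigma$, so the composite
$$
Z\times C\longrightarrow Y\longrightarrow Y/G
$$
is dominant. It remains so when $Z$ is replaced by a suitable
irreducible component, necessarily a surface. As $C$ is birational
to~$\pp^1$ over~$\R$, we obtain a dominant rational map
$Z\times\pp^1\dashrightarrow X$.
\end{proof}

\begin{rem}
As in~\cite{HM05b}, the variety~$X$ may have other real components.
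It has none if all the~$p_j$ are odd. Indeed, a real point of~$Y/G$
is an orbit stable under complex conjugation. If $|G|$ is odd, such an
orbit has odd cardinality, and so contains a real point. Thus
$U(\R)=\tilde M/G$. This set is compact, and it is dense in~$X(\R)$
because $X$ is smooth. Hence $X(\R)$ itself is diffeomorphic to~$M$.
\end{rem}

\end{document}
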